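# The shortest robust control pulses for a qubit

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a qubit driven by a bounded resonant field of uncertain strength, we find the least duration of a population inversion, an excitation, a NOT gate and a $2\pi$ rotation. We do this (i) when the error must vanish to any prescribed order, and (ii) when it must stay below any prescribed tolerance on any interval of field strengths. In each case the minimum is given by a hyperelliptic integral, determined by an explicit conformal gluing. We also find all the optimal pulses. They solve a Lax equation, whose spectral curve has a quotient of some genus $k$. The optimal NOT gates form a $k$-dimensional torus, and there are exactly $2^k$ optimal inversions up to a constant phase.

## 1. Introduction

This note determines the fastest ways of performing the basic operations on a two-level system when the strength of the driving field is not known exactly. We identify $SU(2)$ with the unit quaternions, with imaginary units $e_1,e_2,e_3$. A *pulse* of duration $T$ is a measurable function $u$ from $[0,T]$ to the unit disc in $\mathbb Re_1+\mathbb Re_2$. At field strength $s$ it produces the evolution

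$$\partial_tU=\tfrac s2\,u(t)\,U,\qquad U|_{t=0}=1.\tag{1.1}$$

Since time can be reparametrised, minimising the duration is the same as minimising the area $\int|u|\,dt$.

Write $U(s)$ for the value at time $T$, and $x(s)=U(s)e_3U(s)^{-1}$ for the final Bloch vector. We consider two gates and two state transfers. Each has a real *profile* $V(s)$, such that $1+V$ is half the squared distance to the target.

| task | target | profile $V$ | parity in $s$ |
|---|---|---|---|
| $2\pi$ rotation | $U=-1$ | $\langle U,1\rangle$ | even |
| inversion | $x=-e_3$ | $\langle x,e_3\rangle$ | even |
| NOT gate | $U=-e_1$ | $\langle U,e_1\rangle$ | odd |
| excitation | $x=e_2$ | $-\langle x,e_2\rangle$ | odd |

Put $p_0=0$ in the even case and $p_0=\pi/2$ in the odd case. We impose one of two kinds of *specification*.

*i) Robustness to order $k\ge0$.* We require $V(s)=-1+O((s-1)^{2k+2})$, which says that the target is reached with error $O((s-1)^{k+1})$. Here we put $\theta=\pi$. In the even case we also allow $0<\theta<\pi$, and then require $V(s)=\cos\theta+O((s-1)^{k+1})$. For the Bloch vector this prescribes the flip angle $\theta$ to order $k$ and leaves the azimuth free.

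*ii) Robustness on a band.* Given $b\geq1$ and $p_0<\theta<\pi$, we require $V(s)\le\cos\theta$ for $1\le s\le b$. Any compact interval of positive field strengths can be rescaled to this form.

The design of such pulses is an old subject in magnetic resonance (see the survey [Le]), and it is known that any order and any tolerance can be reached [BHC, LK]. The least duration has been approached through the Pontryagin maximum principle. Boozer [Bz] considers finitely many field strengths, and Van Damme, Ansel, Glaser and Sugny [VAGS] treat the lowest orders of robustness. The first order is studied in detail in [DLG, FGCS], where elliptic functions appear, and direct numerical searches for robust gates are made in [CCYW]. The maximum principle gives only a necessary condition, and the selection among its extremals has relied on computation. As far as we know, the minimum has not been determined for general order, nor for a band.

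We will prove the following.

**Theorem 1.** *Fix a parity and a specification. There are an integer $k\ge0$, a number $\tau>0$, and monic even real polynomials $P,R$ of degrees $4k,2k$, with these properties. The least duration of a pulse meeting the specification is $\tau$ for the state transfer and $2\tau$ for the gate. All optimal pulses have the same profile $F$, and*

$$P\,F'^2=\tau^2R^2(1-F^2).$$

*The data $\tau,P,R,F$ are obtained by folding $2k$ intervals on the boundary of a half-plane and uniformising the result. In case i), $k$ is the order of robustness and $R=(s^2-1)^k$.*

The intervals are specified in section 3. The second theorem describes the optimal pulses themselves.

**Theorem 2.** *Every optimal pulse is real analytic and has $|u|=1$. It is the leading coefficient of a solution of the Lax equation $\partial_tS=\frac s2[u,S]$, where $S$ is a polynomial in $s$ with $\det S=P$. Moreover:*

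(a) *the optimal NOT gates form a torus of dimension $k$, and the optimal $2\pi$ rotations form a torus of dimension $k+1$;*

(b) *there are exactly $2^k$ optimal excitations, and exactly $2^k$ optimal inversions up to a constant phase.*

We do not treat general single-qubit gates, nor errors in the frequency of the field.

The idea of designing a pulse through its response function underlies the Shinnar–Le Roux method [PLNM]. It was developed by Low, Yoder and Chuang [LYC], who use extremal polynomials to minimise the number of steps of a fixed flip angle. Our other tools are classical. The comparison in section 3 adapts the interpolation proof of Bernstein's inequality [Bo, Ch. 11]. Writing extremal functions as cosines of abelian integrals is standard in approximation theory (see [EY]), and the gluing is of the kind used for conformally balanced trees [Bi]. The passage from matrix polynomials to Jacobians is that of [Mu].

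Section 2 reduces state transfers to gates. Section 3 constructs $F$ and proves that it is extremal. Section 4 finds all the pulses with profile $F$ and proves the theorems. Section 5 gives explicit formulae.

## 2. Pulses and profiles

### a) The propagator

Take $e_j=-i\sigma_j$, where the $\sigma_j$ are the Pauli matrices. The complex combinations of $1,e_1,e_2,e_3$ are then all the $2\times2$ matrices. We extend $\langle\ ,\ \rangle$ bilinearly, so that $\langle X,X\rangle=\det X$, and we write $\|\cdot\|$ for the operator norm.

The solution $U(t,s)$ of (1.1) is entire in $s$, and $U(t,0)=1$. Conjugation by $e_3$ changes the sign of $u$, and the Hermitian part of $su$ has norm at most $|\mathrm{Im}\,s|$. Hence

$$U(t,-s)=e_3U(t,s)e_3^{-1},\qquad \|U(t,s)^{\pm1}\|\le e^{t|\mathrm{Im}\,s|/2}.\tag{2.1}$$

For a given parity, let $\mathcal B_\tau$ be the set of real entire functions $V$ of that parity such that

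$$|V|\le1\ \text{ on }\mathbb R,\qquad V(s)=O(e^{\tau|\mathrm{Im}\,s|}),\qquad V(0)=1\ \text{ in the even case}.$$

Put $q=1$ in the even case and $q=e_1$ in the odd case. By (2.1), the gate profile $\langle U,q\rangle$ of a pulse of duration $T$ lies in $\mathcal B_{T/2}$.

### b) State transfers as halves of gates

The reversed pulse $u(T-t)$ has propagator $U(-s)^{-1}$. By (2.1), this is $U(s)$ with the sign of its $e_3$-component changed.

Call *double* of $u$ the pulse of duration $2T$ consisting of the reversed pulse followed by $u$. Its propagator is

$$U(s)U(-s)^{-1}=x\,e_3^{-1}=x_3-x_2e_1+x_1e_2.\tag{2.2}$$

So the state profile of $u$ is the gate profile of its double. It is therefore enough to find the optimal gates, and to decide which of them are *palindromic*, that is, equal to their reverse.

## 3. Extremal profiles

### a) Folding a half-plane

A *system of $k$ blocks* is a family of intervals

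$$J_j=[c_j-\ell_j,\;c_j+\ell_j]\subset(p_0,\infty),\qquad c_j\in\pi\mathbb Z,\quad0<\ell_j\le\pi,\quad j=1,\dots,k,$$

with disjoint interiors. Their mirror images $2p_0-J_j$ are also centred at multiples of $\pi$, and we call them blocks as well.

In the half-plane $\mathrm{Im}\,p\ge0$, fold each of the $2k$ blocks about its centre $c$, identifying $c+\xi$ with $c-\xi$. Let $X$ be the quotient. The two ends of a block become one boundary point of $X$. If $d\geq1$ blocks abut in succession, all their ends become one point, which we call a *junction* of order $d$.

The space $X\cup\{\infty\}$ is a closed disc, and it has a natural conformal structure. Across a fold the charts are glued by $p\mapsto2c-p$. At a centre, $(p-c)^2$ is a local coordinate. At a junction the total angle is $(d+1)\pi$, and a $(d+1)$-th root of the flat coordinate is a local coordinate. At infinity we use $-1/p$.

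By uniformisation there is a unique conformal map $s$ from $X$ onto the closed upper half-plane with

$$s(\infty)=\infty,\qquad s(p_0)=0,\qquad s(\theta)=1.$$

(In our systems $\theta$ will be a boundary point of $X$.) By uniqueness, the symmetry $p\mapsto2p_0-\bar p$ becomes $s\mapsto-\bar s$. By reflection, the inverse map is holomorphic for all large $|s|$, and has the form

$$p(s)=p_0+\tau s+O(1/s),\qquad\tau>0.\tag{3.1}$$

This defines $\tau$.

The function $\cos p$ takes equal values at identified points. It is therefore holomorphic on $X$, and it is real on the boundary. By reflection it extends to an entire function $F(s)$.

Let $P$ be the monic polynomial whose zeros are the images of the $2k$ centres and their complex conjugates. Let $R$ be the monic polynomial with a zero of order $d$ at the image of each junction of order $d$. Both are real and even. The centres are interior points of $X$ off its axis of symmetry. Hence, as a polynomial in $z=s^2$, $P$ has $2k$ simple zeros, none of them real.

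**Proposition (3.2).** *The function $F$ lies in $\mathcal B_\tau$, and has the following properties.*

(a) *The zeros of $F'$ are real. They are the images of the junctions, together with simple zeros at the images of those multiples of $\pi$ which lie in no block.*

(b) *At a junction of order $d$ where $F=w$, the function $F-w$ vanishes to order exactly $d+1$ if $|w|<1$, and $2d+2$ if $|w|=1$.*

(c) *We have $PF'^2=\tau^2R^2(1-F^2)$. The function $G=-F'/(\tau R)$ is entire, has only real zeros, and satisfies $1-F^2=PG^2$.*

(d) *There are radii $r_n\to\infty$ and a constant $\delta>0$ such that $|F'(s)|\ge\delta e^{\tau|\mathrm{Im}\,s|}$ for $|s|=r_n$.*

**Proof.** Real values of $s$ correspond to real values of $p$, so $|F|\le1$ on $\mathbb R$. The parity comes from the symmetry of $X$, and the growth from (3.1).

Away from centres and junctions, $p$ is a local coordinate, so $F'$ vanishes only where $p\in\pi\mathbb Z$, and then simply. The only multiple of $\pi$ in the interior of a block is its centre. There $(p-c)^2$ is a local coordinate, and so $F'\ne0$. At a junction, the flat coordinate vanishes to order $d+1$ as a function of $s$. This gives (a) and (b).

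The function $F'^2/(1-F^2)=(dp/ds)^2$ is meromorphic in the plane. It has zeros of order $2d$ at the junctions, simple poles at the zeros of $P$, and no other zeros or poles. It tends to $\tau^2$ at infinity, so it equals $\tau^2R^2/P$. With (a) and (b), this gives (c).

For (d), choose $r_n$ with $p_0+\tau r_n\in\frac\pi2+\pi\mathbb Z$, and use $F'=-p'\sin p$ and (3.1). ∎

### b) The choice of blocks

*i) Robustness to order $k$.* Let $\theta=\xi_0<\xi_1<\dots<\xi_k$ be consecutive solutions of $\cos\xi=\cos\theta$, and take

$$J_j=[\xi_{j-1},\xi_j].\tag{3.3}$$

For $\theta=\pi$ these are $[\pi,3\pi],[3\pi,5\pi],\dots$ If $k\ge1$, there is a single junction to the right of $p_0$. It has order $k$ and lies at $s=1$. Thus $R=(s^2-1)^k$, and $F$ meets the specification by (3.2)(b). For $k=0$ we simply have $F=\cos(p_0+\tau s)$, with $\tau=\theta-p_0$.

*ii) Robustness on a band.* For $k\ge1$ and $0<\ell\le\theta$, take

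$$J_j=[2\pi j-\theta,\;2\pi j+\theta]\quad(j<k),\qquad J_k=[2\pi k-\ell,\;2\pi k+\ell].\tag{3.4}$$

Call the system *full* if $\ell=\theta$. The empty system, with $k=0$, also counts as full. Say that the system *fits* the number $b$ in the following cases:

- it is not full, and $b=s(2\pi k-\theta)$;
- it is full, and $s(2\pi k+\theta)\le b\le s(2\pi k+2\pi-\theta)$.

In both cases the points of $[1,b]$ correspond to values of $p$ in the intervals $[2\pi j+\theta,\,2\pi j+2\pi-\theta]$. Hence $F\le\cos\theta$ on $[1,b]$, and $F$ meets the specification. We show in d) below that every $b\ge1$ is fitted by some system.

### c) The comparison

**Proposition (3.5).** *Let $F$ come from the system (3.3), or from a system (3.4) which fits $b$. If $V\in\mathcal B_\tau$ meets the corresponding specification, then $V=F$.*

**Proof.** Put $h(s)=1/(s^2-1)$, except for a band system which is not full. In that case let $\beta=s(2\pi k-\ell)$ be the last junction, so that $1<b<\beta$, and put

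$$h(s)=\frac{s^2-\beta^2}{(s^2-1)(s^2-b^2)}.$$

Consider the odd meromorphic function

$$\Phi=\frac{(V-F)\,h}{F'}.$$

By (3.2)(a), its poles are real. We claim that they are simple and have non-negative residues. Since $\Phi$ is odd, it is enough to look at $s\ge0$.

*The interval $[0,1)$.* Here $F'$ vanishes only at $0$, and only in the even case. That zero is simple and $V(0)=F(0)$, so $\Phi$ is regular.

*The point $1$.* In case i), let $m$ be the order of the zero of $F-\cos\theta$. Then $V-F$ vanishes to order at least $m$, and $F'/h$ vanishes to order exactly $m$. So $\Phi$ is regular. In case ii), we have $V(1)\le F(1)$ and $F'(1)<0$, while $h$ has a positive residue. So the residue of $\Phi$ is non-negative.

*The points $b$ and $\beta$, for a system which is not full.* At $b$ we have $V(b)\le F(b)$ and $F'(b)>0$, while $h$ has a negative residue. So the residue of $\Phi$ is again non-negative. At $\beta$, the zero of $h$ cancels the simple zero of $F'$.

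*The remaining zeros $\sigma>1$ of $F'$.* These are simple. None lies in $[b,\beta]$ when the system is not full, so $h(\sigma)>0$ in all cases. Either $F(\sigma)=\pm1$, or we are in case ii) and $\sigma\le b$ is a local maximum with $F(\sigma)=\cos\theta$. Thus $V(\sigma)\le F(\sigma)$ at each maximum, and $V(\sigma)\ge F(\sigma)$ at each minimum. The residue

$$\frac{(V(\sigma)-F(\sigma))\,h(\sigma)}{F''(\sigma)}$$

is therefore non-negative. This proves the claim.

By (3.2)(d), $\Phi=O(r_n^{-2})$ on the circles $|s|=r_n$. So the sum of the residues inside these circles tends to zero, and every residue must vanish. Then $\Phi$ is entire and tends to zero on the circles. Hence $\Phi=0$. ∎

### d) Every band occurs

**Lemma (3.6).** *For every $b\ge1$, some system (3.4), possibly empty, fits $b$.*

**Proof.** Fix $k\ge1$. For $0\le\ell\le\theta$ let $X_\ell$ be the surface of the system (3.4), where $\ell=0$ means that the last block is omitted. Put $b(\ell)=s(2\pi k-\theta)$.

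We first check that $b(\ell)$ is continuous. As $\ell\to\ell_0$, there are symmetric quasiconformal homeomorphisms $X_{\ell_0}\to X_\ell$ of uniformly bounded dilatation, whose Beltrami coefficients tend to zero almost everywhere. If $\ell_0>0$, stretch a neighbourhood of the last block by a factor tending to $1$. If $\ell_0=0$, only the half-disc of radius $2\ell$ about $2\pi k$ has to be altered, and up to scale the alteration does not depend on $\ell$. In both cases do the same at the mirror image.

In the coordinate $s$, these maps extend by reflection to quasiconformal maps of the plane fixing $0,1,\infty$. Such a family is normal and its limits are conformal [LV], so the maps converge locally uniformly to the identity. Continuity of $b(\ell)$ follows.

Now $b(0)$ is the largest number fitted by the full system with $k-1$ blocks, and $b(\theta)$ is the smallest number fitted by the full system with $k$ blocks. By the intermediate value theorem, the numbers fitted by some system form an interval starting at $1$.

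It remains to show that this interval is unbounded. For large $M$, the function

$$V_\infty(s)=2\Big(\frac{\sin Ms}{Ms}\Big)^2-1\qquad\text{or}\qquad V_\infty(s)=-\frac2\pi\int_0^{Ms}\Big(\frac{\sin\xi}{\xi}\Big)^2d\xi,$$

according to the parity, lies in $\mathcal B_{2M}$ and is at most $\cos\theta$ on $[1,\infty)$. If some system had $\tau>2M$, then (3.5) would give $F=V_\infty$, contradicting (3.1). So $\tau\le2M$, and Bernstein's inequality gives $|F'|\le2M$ on $\mathbb R$.

For the full system with $k$ blocks, $F$ descends at least $k$ times from $\cos\theta$ to $-1$ on $[1,b]$. Hence $b-1\ge k(1+\cos\theta)/2M$, which tends to infinity with $k$. ∎

## 4. The optimal pulses

### a) Matrix polynomials and the Lax equation

Fix a system of $k$ blocks, with its $\tau,P,F,G$. From now on we also regard $P$ as a polynomial in $z=s^2$. Let $\mathcal S$ be the set of polynomials

$$S=S_1(z)\,e_1+S_2(z)\,e_2+s\,S_3(z)\,e_3,\qquad S_1^2+S_2^2+zS_3^2=P,\tag{4.1}$$

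with $S_1,S_2,S_3$ real. This set is compact. Each $S\in\mathcal S$ has degree $2k$ in $s$, and its leading coefficient $v(S)$ is a unit vector in $\mathbb Re_1+\mathbb Re_2$.

The Lax equation

$$\partial_tS=\tfrac s2\,[v(S),S]\tag{4.2}$$

preserves the degree, the form (4.1) and the determinant. It therefore defines a complete real analytic flow $S(t)$ on $\mathcal S$. Let $L(t,s)$ be the solution of (1.1) with $u(t)=v(S(t))$. Then $S(t)=L(t)S(0)L(t)^{-1}$.

For $S\in\mathcal S$ put

$$U_S=q\,(F+GS).\tag{4.3}$$

This has determinant $1$, by (3.2)(c). Let $\mathcal S'$ be the set of $S\in\mathcal S$ for which $U_S=1$ at $s=0$. In the even case $G$ is odd, and $\mathcal S'=\mathcal S$. In the odd case the condition prescribes the value $-e_1/G(0)$ for $S$ at $s=0$. This value has the required length, since $P(0)G(0)^2=1$.

**Proposition (4.4).** *The pulses of duration at most $2\tau$ with gate profile $F$ are exactly the pulses*

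$$u(t)=v(S(t)),\qquad0\le t\le2\tau,$$

*where $S(t)$ solves (4.2) with initial value $S\in\mathcal S'$. The propagator of this pulse is $U_S$. In particular, such a pulse is determined by its propagator.*

**Proof.** For large $|s|$, let $y=\sqrt P$ be the branch with $y\sim s^{2k}$. The matrices

$$\Pi_\pm=\tfrac12(1\mp iS/y)$$

are bounded complementary projections, and $S\Pi_\pm=\pm iy\Pi_\pm$. Since $p'=\tau R/y$, we have $Gy=\sin p$. Therefore

$$U_S\,\Pi_\pm=e^{\pm ip(s)}\,q\,\Pi_\pm.\tag{4.5}$$

The matrix $Y(t)=L(t)\Pi_\pm$ satisfies $S(t)Y=\pm iyY$. Also $v(S(t))=S(t)/y+O(1/s)$. So $\partial_tY=(\pm is/2+O(1))Y$, and Gronwall's inequality gives

$$\|L(t,s)\Pi_\pm\|\le C\,|e^{\pm ist/2}|\tag{4.6}$$

for $|t|\le2\tau$ and all large $|s|$.

Let $S\in\mathcal S'$. By (3.1), (4.5) and (4.6), the entire function

$$L(2\tau)\,U_S^{-1}=\sum_\pm e^{\mp ip}\,L(2\tau)\,\Pi_\pm\,q^{-1}$$

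is bounded. It equals $1$ at $s=0$, so $L(2\tau)=U_S$. Thus the pulse $v(S(t))$ has propagator $U_S$ and gate profile $F$.

Conversely, let $u$ be a pulse of duration $T\le2\tau$ with gate profile $F$. Comparing (2.1) and (3.1) shows that $T=2\tau$. Write

$$q^{-1}U(s)=F+\sum_jY_je_j.$$

The $Y_j$ are real entire functions with $\sum Y_j^2=PG^2$. The zeros of $G$ are real, so each $Y_j$ is divisible by $G$. By (2.1) and (3.2)(d), the quotients are $O(r_n^{2k})$ on the circles $|s|=r_n$, and hence are polynomials. The symmetry in (2.1) gives them the parities in (4.1). So $U=U_S$ for some $S\in\mathcal S'$.

It remains to identify $u$. Let $N(t)=U(T)U(t)^{-1}$ be the propagator from time $t$ to time $T$. For large $|s|$ with $\mathrm{Im}\,s\ge0$, equation (4.5) and the growth bound in (2.1), applied to $N(t)$, give

$$\|U(t)\Pi_+\|=\|N(t)^{-1}U_S\Pi_+\|\le Ce^{((T-t)/2-\tau)\,\mathrm{Im}\,s}=Ce^{-t\,\mathrm{Im}\,s/2}.$$

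So $U(t)\Pi_+U(t)^{-1}$ is bounded there. In the same way $U(t)\Pi_-U(t)^{-1}$ is bounded for $\mathrm{Im}\,s\le0$. As $S=\pm iy(2\Pi_\pm-1)$, the entire function

$$\tilde S(t)=U(t)\,S\,U(t)^{-1}$$

is $O(|s|^{2k})$. It is therefore a polynomial, and it lies in $\mathcal S$.

Almost everywhere, $\partial_t\tilde S=\frac s2[u,\tilde S]$. The coefficient of $s^{2k+1}$ in this equation shows that $u=\lambda(t)\,v(\tilde S(t))$, with $\lambda$ real and $|\lambda|\le1$. By uniqueness for ordinary differential equations,

$$\tilde S(t)=S(\Lambda(t)),\qquad U(t)=L(\Lambda(t)),\qquad\Lambda(t)=\int_0^t\lambda.$$

Finally compare (4.5) and (4.6) for $\Pi_+$, as $s\to-i\infty$. This gives $\Lambda(T)\ge2\tau=T$. So $\lambda=1$ almost everywhere. ∎

### b) The Jacobian

Fix a vector of length $\sqrt{P(0)}$ in $\mathbb Re_1+\mathbb Re_2$. Let $\mathcal S_*$ be the set of $S\in\mathcal S$ taking this value at $s=0$. Rotation about $e_3$ identifies $\mathcal S$ with the product of a circle and $\mathcal S_*$.

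**Proposition (4.7).** *The set $\mathcal S_*$ is homeomorphic to a torus of dimension $k$.*

**Proof.** We may assume $k\ge1$. The set is non-empty: take $S_3=0$, and write $P$ as a sum of two squares.

We first show that $\mathcal S_*$ is a manifold. It is cut out in an affine space of dimension $3k$ by the $2k$ coefficients of $(S_1^2+S_2^2+zS_3^2-P)/z$. The differential of these equations is

$$(A_1,A_2,A_3)\mapsto2(S_1A_1+S_2A_2+S_3A_3),\qquad\deg A_j\le k-1.$$

The $S_j$ have no common zero, because $P$ has simple zeros. One of them has degree $k$. So two suitable real combinations of them are coprime, with one of degree $k$. Their multiples already give all polynomials of degree at most $2k-1$, and the differential is onto. Thus $\mathcal S_*$ is a compact manifold of dimension $k$.

Let $\Gamma$ be the hyperelliptic curve $w^2=zP(z)$. It has genus $k$, and it is the quotient of the spectral curve $y^2=P$ by $(s,y)\mapsto(-s,-y)$. Put $\Psi=S_1+iS_2$. This polynomial has degree $k$, does not vanish at $0$, and divides $zP-(zS_3)^2$. The equations

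$$\Psi(z)=0,\qquad w=zS_3(z)$$

define a divisor $D$ of degree $k$ on $\Gamma$.

By [Mu, Ch. IIIa], the class $\eta=[D-k\infty]$ in the Jacobian depends continuously on $S$. It determines $\Psi$ up to a scalar, and $zS_3$ modulo $\Psi$. Now $\Psi(0)$ is fixed, $z$ is invertible modulo $\Psi$, and $\deg S_3<k$. So the map $S\mapsto\eta$ is injective.

Let $O$ be the point $(0,0)$, and let a bar denote the conjugation $(z,w)\mapsto(\bar z,\bar w)$. The function $w-zS_3$ has divisor $O+D+\bar D-(2k+1)\infty$. Hence

$$\eta+\bar\eta=[\infty-O].$$

The solutions of this equation form a coset of the group $\{\eta:\eta=-\bar\eta\}$. This group is the real locus of the Jacobian for the real structure $(z,w)\mapsto(\bar z,-\bar w)$. The fixed points of that structure on $\Gamma$ lie over $-\infty\le z\le0$ and form a single circle.

For a real curve of genus $k$ with $r\ge1$ ovals, the real locus of the Jacobian consists of $2^{r-1}$ tori of dimension $k$ [GH]. So the coset is one torus. By invariance of domain, a continuous injection of a non-empty compact $k$-manifold into it is a homeomorphism. ∎

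### c) Proof of the theorems

Choose the system (3.3), or a system fitting $b$ as provided by (3.6).

Suppose a pulse of duration $T\le2\tau$ meets the specification for the gate. Its profile lies in $\mathcal B_\tau$, so it equals $F$ by (3.5). By (4.4), $T=2\tau$ and the pulse comes from a point of $\mathcal S'$. Conversely, every point of $\mathcal S'$ gives such a pulse.

The optimal gates are therefore parametrised by $\mathcal S'$. This is $\mathcal S_*$ in the odd case, and the product of a circle and $\mathcal S_*$ in the even case. With (3.2) and (4.7), this proves both theorems for gates.

By section 2 b), a state transfer needs time at least $\tau$. The transfers of duration $\tau$ are exactly the second halves of the palindromic optimal gates. An optimal gate pulse is determined by its propagator, and reversal changes the sign of the $e_3$-component. So the pulse is palindromic exactly when $U_S$ has no $e_3$-component. It remains to count these $S$.

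*i) Even case.* The condition is $S_3=0$. Then $\Psi=S_1+iS_2$ is a polynomial in $z$ with $|\Psi|^2=P$ on the real axis. It is determined by a phase and by the choice of one zero from each of the $k$ conjugate pairs of zeros of $P$. There are $2^k$ choices, and changing the phase rotates the pulse about $e_3$.

*ii) Odd case.* The condition is $S_2=0$. Then $W(s)=S_1(s^2)+isS_3(s^2)$ satisfies $|W|^2=P$ on the real axis and $W(-\bar s)=\overline{W(s)}$, and $W(0)$ is prescribed. The zeros of $P$ in the $s$-plane form $k$ quadruples $\{\pm\zeta,\pm\bar\zeta\}$. From each quadruple, $W$ takes either the two zeros in the upper half-plane or the two in the lower half-plane. Every such choice gives exactly one solution, so again there are $2^k$.

This completes the proof of Theorems 1 and 2. ∎

**Remark.** One may also allow a controlled detuning, by adding to (1.1) a term $f(t)e_3U$ independent of $s$. The relations (2.1) still hold. The profile of a NOT gate then still lies in $\mathcal B_{T/2}$, and the profiles of the two state transfers lie in $\mathcal B_T$. By (3.5), the least durations of these three tasks are unchanged.

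## 5. More explicit formulae: period equations and the first order

For robustness to order $k$, we have near $s=0$

$$p(s)=p_0+\tau\int_0^s\frac{(1-\sigma^2)^k\,d\sigma}{\sqrt{P(\sigma)}},$$

where $P$ is again a polynomial in $s$. Let $\zeta_j$ be the zero of $P$ corresponding to the centre $c_j$. Then $\tau$ and the $\zeta_j$ satisfy

$$\tau\int_0^1\frac{(1-s^2)^k\,ds}{\sqrt{P(s)}}=\theta-p_0,\qquad\tau\int_0^{\zeta_j}\frac{(1-s^2)^k\,ds}{\sqrt{P(s)}}=c_j-p_0,\tag{5.1}$$

where the paths to the $\zeta_j$ avoid the images of the folds. These are $2k+1$ real equations in $2k+1$ real unknowns. Once $P$ is known, one chooses a factorisation (4.1) and integrates (4.2) to obtain the pulse.

We work out the case $k=1$. Write $\zeta_1^2=\rho e^{i\gamma}$ and $\mu=\sin^2(\gamma/2)$. Let $K,E$ be the complete elliptic integrals with parameter $\mu$, and $K',E'$ those with parameter $1-\mu$. The substitution $s^2=\rho\tan^2(\alpha/2)$ gives

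$$p-p_0=\frac{\tau}{2\sqrt\rho}\int_0^\alpha\frac{1-\rho\tan^2(\alpha'/2)}{\sqrt{1-(1-\mu)\sin^2\alpha'}}\,d\alpha'.$$

At $\zeta_1$ the right-hand side equals

$$\frac{\tau}{2\sqrt\rho}\Big[(1-\rho)(K'+iK)+2\rho\big(E'+i(K-E)\big)\Big].$$

Its imaginary part must vanish, so $1/\rho=2E/K-1$. By Legendre's relation, its real part is then $\pi\tau\sqrt\rho/2K$.

Define $\varphi\in(0,\pi)$ by $\tan^2(\varphi/2)=2E/K-1$, so that $\alpha=\varphi$ at $s=1$. Equations (5.1) become

$$\frac K\pi\int_0^\varphi\frac{\tan^2(\varphi/2)-\tan^2(\alpha/2)}{\sqrt{1-(1-\mu)\sin^2\alpha}}\,d\alpha=\frac{\theta-p_0}{c_1-p_0},\qquad\tau=\frac2\pi\,(c_1-p_0)\,K\tan\frac\varphi2.\tag{5.2}$$

For $\theta=\pi$ we have $c_1=2\pi$. The right-hand side of the first equation is then $1/2$ in the even case and $1/3$ in the odd case. Solving numerically gives the following approximate values.

| parity | $\mu$ | state transfer | gate |
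|---|---|---|---|
| even | $0.235$ | inversion, $1.86\,\pi$ | $2\pi$ rotation, $3.72\,\pi$ |
| odd | $0.40$ | excitation, $1.29\,\pi$ | NOT gate, $2.58\,\pi$ |

The value for inversion agrees with the first-order value found in [VAGS]. By Theorem 2, there are two optimal first-order inversions up to a constant phase, and a circle of optimal first-order NOT gates.

For a band, the least duration stays constant while $b$ runs through the interval fitted by one full system. The simplest instance is the empty system. A constant pulse, of duration $\theta-p_0$ for the state transfer and $2(\theta-p_0)$ for the gate, is optimal whenever

$$1\le b\le\frac{2\pi-\theta-p_0}{\theta-p_0}.$$
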